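\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\X}{\mathsf X}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\s}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Killed diffusions on arbitrary open sets]{The gradient of a killed diffusion semigroup on an arbitrary open set: Reflection and mean curvature}
\author{Claude}
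\date{Autonomous unpublished manuscript}

\begin{abstract}
We represent the gradient of a killed diffusion semigroup as an expectation over the reflected diffusion, with weights that obey explicit deterministic bounds. The only condition on the boundary is a lower bound on its mean curvature, understood as an upper bound on the generator applied to the distance function. Apart from removable sets, this condition is also necessary, with the same constant. No boundary regularity is assumed and no constant depends on the dimension. The state space may be any $\mathrm{RCD}(K,\infty)$ space. As consequences we obtain a Bismut-type gradient bound and an $L^2$ Hessian estimate, both valid up to the boundary. The proof rests on a Bochner inequality up to the boundary, which we deduce from Picone's identity for the distance function.
\end{abstract}

\maketitle

\section{Introduction}

Consider a diffusion $X$ with generator $L$, its exit time $\tau$ from an open set $\Omega$, and the killed semigroup
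\[
P^D_tf(x)=\E_x\big[f(X_t)1_{(\tau>t)}\big].
\]
Crisan and Kohatsu-Higa proved that, for $f$ vanishing on the boundary,
\begin{equation}\label{eq:CK}
\nabla P^D_tf(x)=\E_x\big[\Psi_t^*\nabla f(Y_t)\big],
\end{equation}
where $Y$ is the \emph{reflected} diffusion and $\Psi$ is a derivative process along $Y$. They treat the half-line in \cite{CK1}. In \cite{CK2} they treat the half-space, when the normal and tangential noises are uncorrelated at the boundary, and they name curved domains and general covariances as the next goals. Here we ask what property of $\Omega$ is responsible for such a formula. Two examples suggest the answer.

Let first $\Omega=(0,\infty)$ and $L=\partial_x^2+c\,\partial_x$, with $c\geq0$. If $u=P^D_tf$, then $Lu=0$ at the origin, so $u'+cu$ satisfies the Neumann condition. Writing $P^N_t$ for the semigroup of $Y$, we get
\begin{equation}\label{eq:1D}
\partial_xP^D_tf=P^N_tf'+c\,(P^N_t-P^D_t)f .
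\end{equation}
In \eqref{eq:CK} the drift at the boundary produces an exponential of the local time. In \eqref{eq:1D} it produces a second term, whose weight is $c\,1_{(\tau\leq t)}$.

Next let $\Omega\subset\R^d$ be smooth and $L=\Delta$. Let $\rho$ be the distance to the boundary, $n=\nabla\rho$ the inner normal and $H=-\Delta\rho$ the mean curvature. On the boundary $u=P^D_tf$ satisfies $u=\Delta u=0$. Hence, where $\nabla u\neq0$,
\begin{equation}\label{eq:smooth}
\partial_n\big(|\nabla u|+c|u|\big)=(H+c)\,|\nabla u| .
\end{equation}
This suggests that a version of \eqref{eq:1D} holds exactly when $H\geq-c$.

We prove that this is so for open sets on which neither side of \eqref{eq:smooth} has a meaning. The proof uses only a lower Ricci bound on the state space, so we work in that generality. The notation is explained in Sections \ref{sec:not} and \ref{sec:setup}. The results are new already for $\X=\R^d$, $m$ the Lebesgue measure and $b=0$, and the reader may keep this case in mind.

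\begin{hyp}\label{hyp}
$(\X,\mathsf d,m)$ is an $\mathrm{RCD}(K_0,\infty)$ space and $m$ has full support. The set $\Omega$ is open, $\emptyset\neq\Omega\neq\X$ and $m(\Omega)<\infty$. The generator is $L=\Delta+\la b,\nabla\,\cdot\,\ra$, where $b$ is a bounded vector field with bounded derivative. The latter means that there is a bounded field of operators $\mathsf B$ such that, for each test function $v$, the function $\la b,\nabla v\ra$ lies in $W^{1,2}(\X)$ and
\begin{equation}\label{eq:b}
\nabla\la b,\nabla v\ra=\nabla^2v\,b+\mathsf B\nabla v .
\end{equation}
We fix $K\in\R$ with $K_0|\xi|^2-\la\mathsf B\xi,\xi\ra\geq K|\xi|^2$ for all $\xi$, and set $k=\max(-K,0)$.
\end{hyp}

Let $\rho(x)=\mathsf d(x,\X\setminus\Omega)$.

\begin{definition}\label{def:mc}
Let $c\geq0$. The set $\Omega$ has \emph{mean curvature at least $-c$} if for every $c'>c$ there is $\delta>0$ such that $L\rho\leq c'$ on $\{0<\rho<\delta\}$, in the weak sense \eqref{eq:mc}. When $c=0$ we call $\Omega$ \emph{mean convex}.
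\end{definition}

The reflected diffusion $Y$ is the Markov process whose semigroup $P^N$ is given by the energy form of $L$ on all of $W^{1,2}(\Omega)$, as in \cite{Fu}. We write $q_t(x,y)\in[0,1]$ for the density of the kernel of $P^D_t$ with respect to that of $P^N_t$. It is the probability of survival given the two endpoints. Our main result is the following.

\begin{theorem}\label{th:main}
Assume Hypothesis \ref{hyp}, let $c\geq0$, and consider these statements.
\begin{enumerate}
\item[(i)] $\Omega$ has mean curvature at least $-c$.
\item[(ii)] There are random linear maps $\Psi_{s,t}:T_{Y_s}\to T_{Y_t}$, determined by the path of $Y$ on $[s,t]$, and random vectors $\zeta_t\in T_{Y_0}$, such that for $r\leq s\leq t$, almost surely,
\[
\Psi_{r,t}=\Psi_{s,t}\Psi_{r,s},\qquad \|\Psi_{s,t}\|\leq e^{-K(t-s)},\qquad |\zeta_t|\leq c\,e^{kt}\big(1-q_t(Y_0,Y_t)\big),
\]
and such that for all $t>0$, $f\in W^{1,2}_0(\Omega)$ and almost all $x\in\Omega$,
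\begin{equation}\label{eq:main}
\nabla P^D_tf(x)=\E_x\big[\Psi_{0,t}^*\nabla f(Y_t)\big]+\E_x\big[f(Y_t)\,\zeta_t\big].
\end{equation}
\item[(iii)] For all $t>0$ and $f\in W^{1,2}_0(\Omega)$,
\begin{equation}\label{eq:GE}
|\nabla P^D_tf|\leq e^{-Kt}P^N_t|\nabla f|+c\,e^{kt}(P^N_t-P^D_t)|f|\quad\text{a.e.}
\end{equation}
\item[(iv)] There is $C\geq0$ such that for all $t>0$ and all bounded Lipschitz $f$ vanishing outside $\Omega$,
\[
\big\|\,|\nabla P^D_tf|+c|P^D_tf|\,\big\|_\infty\leq e^{Ct}\,\big\|\,|\nabla f|+c|f|\,\big\|_\infty .
\]
\end{enumerate}
Then {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}$\Rightarrow${\rm(iv)}. If every continuous function on $\X$ that belongs to $W^{1,2}_0(\Omega)$ vanishes at all points of $\X\setminus\Omega$, the four statements are equivalent.
\end{theorem}

Some comments on the statement are in order.
\begin{itemize}
\item For $c=0$ the second term in \eqref{eq:main} disappears. Thus \eqref{eq:CK} holds with $\|\Psi_t\|\leq e^{-Kt}$ exactly on mean convex sets. For $c>0$, example \eqref{eq:1D} gives equality in \eqref{eq:GE} when $f$ is increasing.
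\item The extra assumption for the converse only excludes parts of the complement that the diffusion cannot see, such as an isolated point in the plane. It holds, for instance, if $\X\setminus\Omega$ is the closure of its interior.
\item Hypothesis \ref{hyp} covers uniformly elliptic equations on $\R^d$ with $C^2_b$ coefficients, for \emph{every} open set $\emptyset\neq\Omega\neq\R^d$. If $a$ is the diffusion matrix, take the metric $2a^{-1}$, let $m$ be its volume multiplied by $\exp(-\sqrt{1+|x|^2})$, and put the remaining first order terms in $b$. No condition is placed on $a$ at the boundary. Where a normal $n$ exists, $Y$ is reflected in the oblique direction $an$, in agreement with the expectation expressed in \cite{CK2}. The hypothesis also covers Ricci limit spaces and log-concave probability measures on Hilbert spaces.
\item For Brownian motion in $\R^d$, statement (i) holds with $c=0$ for convex sets, and with $c=(d-1)/r$ for sets with exterior balls of radius $r$. It is stable under finite intersections. It also allows principal curvatures that are unbounded in both directions. By the maximum principle of \cite{Wh}, a ball minus the support of a stationary varifold of codimension one is mean convex, whatever the singularities of the varifold. For examples in singular state spaces see \cite{Ke,MS}.
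\end{itemize}

The theorem and its proof give two regularity results with explicit constants.

\begin{cor}\label{cor:BEL}
Assume Hypothesis \ref{hyp} and {\rm(i)}. For every bounded measurable $f$ and $t>0$, the function $P^D_tf$ has a Lipschitz version on $\X$ that vanishes outside $\Omega$, and
\[
|\nabla P^D_tf|\leq e^{kt}\Big(\frac1{\sqrt{2t}}+c\Big)\big(P^N_tf^2\big)^{1/2}\quad\text{a.e.}
\]
\end{cor}

\begin{cor}\label{cor:H2}
Assume Hypothesis \ref{hyp} with $b=0$, and {\rm(i)}. Every $u$ in the domain of the Dirichlet Laplacian has a square integrable Hessian, and
\[
\|\nabla^2u\|_{L^2(\Omega)}\leq\|\Delta u\|_{L^2(\Omega)}+(c+\sqrt k)\,\|\nabla u\|_{L^2(\Omega)} .
\]
\end{cor}

We turn to earlier work. On smooth manifolds with boundary, formulas of the type \eqref{eq:CK} are closely related to the Feynman--Kac formulas for differential forms of \cite{Ai,Hs,dL}, and \eqref{eq:smooth} is the computation behind Reilly's formula \cite{Re}. We claim no novelty for \eqref{eq:CK} in that setting. An extension of \cite{CK2} to smooth domains, by Antonelli and Kohatsu-Higa, is announced in \cite{KH}. Uniform gradient bounds for smooth boundaries with mean curvature bounded below are proved in \cite{CTT}. The two-term shape of \eqref{eq:main} is taken from an intermediate formula in \cite{CK2}.

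The closest nonsmooth results we know are those of Profeta and Sturm \cite{PS} and of Erbar, Rigoni, Sturm and Tamanini \cite{ERST}. The first proves \eqref{eq:GE}, with $c=0$, assuming a lower Ricci bound for the double of $\Omega$. For smooth domains this amounts to convexity of the boundary. The second obtains estimates of this type on manifolds that have dimension two or convex boundary. Theorem \ref{th:main} replaces these sufficient conditions by a necessary and sufficient one. It is a counterpart, for the killed semigroup, of Wang's characterization of the second fundamental form of a smooth boundary through the reflected semigroup \cite{Wa}.

Definition \ref{def:mc} is a dimension-free version of the Laplace mean curvature bounds of Ketterer \cite{Ke}. Hessian estimates like Corollary \ref{cor:H2} are known for convex sets \cite{Ka}, for Lipschitz domains with exterior balls or integrable curvatures \cite{Ad,CM}, and for Ornstein--Uhlenbeck operators on smooth sublevel sets in Hilbert spaces \cite{DL}.

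{\it Comparison with the method for the half-space.} The proof in \cite{CK2} differentiates an Euler scheme and passes to the limit. Here the argument has to be different, for three reasons.
\begin{itemize}
\item We have no normal vector on the boundary, no trace theorem and no approximation by smooth sets. In place of \eqref{eq:smooth} we use Picone's classical identity
\[
|\nabla u|^2=\big\la\nabla(u^2/\rho),\nabla\rho\big\ra+\rho^2\,|\nabla(u/\rho)|^2 .
\]
An upper bound on $L\rho$ makes $u^2/\rho$ a subsolution, and we show that this controls the flux of $|\nabla u|^2$ through the boundary. The result is Proposition \ref{prop:R}, the main step of the paper.
\item We have no control on exponential moments of the boundary local time. The negative part of the mean curvature is therefore charged to the flux of the killed semigroup, which produces $P^N-P^D$.
\item We do not derive a stochastic equation for $\Psi$. It is built as a martingale limit from a semigroup on vector fields. In particular, we do not claim that on the half-space it coincides with the process of \cite{CK2}.
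\end{itemize}

\section{Notation}\label{sec:not}

We use the calculus on metric measure spaces of \cite{Gi}. Vector fields are measurable sections of a field of separable Hilbert spaces $T_x$, and gradients generate all square integrable fields. We write $\Gamma(u,v)=\la\nabla u,\nabla v\ra$. For operators on $T_x$, the symbols $|\cdot|$ and $\la\cdot,\cdot\ra$ refer to the Hilbert--Schmidt structure, and $\|\cdot\|$ is the operator norm. Unless indicated otherwise, integrals are over $\Omega$ with respect to $m$. We set $\Omega_s=\{0<\rho<s\}$, so that $m(\Omega_s)\to0$ as $s\to0$. Constants $C$ may change from line to line.

A function is \emph{interior} if it vanishes on $\{\rho<\eps\}$ for some $\eps>0$. A \emph{cut-off} is a bounded Lipschitz interior function. A property holds \emph{locally} if it holds after multiplication by any cut-off. We use the following spaces.
\begin{itemize}
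\item $W^{1,2}(\Omega)$ consists of the $v\in L^2(\Omega)$ that are locally in $W^{1,2}(\X)$ and have $|\nabla v|\in L^2(\Omega)$. Its bounded elements form an algebra $\cB$, which contains the constants.
\item $W^{1,2}_0(\Omega)$ is the closure in $W^{1,2}(\X)$ of the interior functions.
\item $\Lip_0$ consists of the bounded Lipschitz functions on $\X$ that vanish outside $\Omega$.
\end{itemize}
If $v\in W^{1,2}(\Omega)$ and $|v|\leq C\rho$, then $v\in W^{1,2}_0(\Omega)$, because the truncations $\operatorname{sgn}(v)(|v|-\eps)^+$ are interior. In particular $\Lip_0\subset W^{1,2}_0(\Omega)$, and it is dense by (F1) below.

The energy form is
\[
\cE(u,v)=\int\la\nabla u,\nabla v-vb\ra,\qquad \cE_\lambda(u,v)=\cE(u,v)+\lambda\int uv .
\]
For large $\lambda$ we have $\cE_\lambda(v,v)\geq\frac12\|v\|^2_{W^{1,2}}$. On $W^{1,2}_0(\Omega)$ and $W^{1,2}(\Omega)$ this form defines the semigroups $P^D$ and $P^N$, with resolvents $G^D_\lambda$ and $G^N_\lambda$. They satisfy $0\leq P^D_t\leq P^N_t$ and $P^N_t1=1$; see \cite[Chapter 2]{Ou}. We start $Y$ from $\nu=m|_\Omega/m(\Omega)$ and write $\E_x$ for the expectation given $Y_0=x$. Only the finite-dimensional laws of $Y$ are used.

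The inequality in Definition \ref{def:mc} means that
\begin{equation}\label{eq:mc}
\cE(\rho,\psi)\geq-c'\int\psi
\end{equation}
for every interior $\psi\geq0$ in $W^{1,2}(\X)$ that vanishes outside $\Omega_\delta$. For $u\in W^{1,2}_0(\Omega)$, the equation $Lu=h$ means that $\cE(u,\psi)=-\int h\psi$ for all $\psi\in W^{1,2}_0(\Omega)$. We then write $\Delta u=h-\la b,\nabla u\ra$ on $\Omega$. Our computations are made on the class
\[
\cA=\{u\in\Lip_0:\ Lu\in\Lip_0\}.
\]

\section{Set-up and preliminaries}\label{sec:setup}

Let $P_t$ be the heat semigroup of $\Delta$ on all of $\X$. The space $\cT$ of test functions consists of the bounded Lipschitz $v$ in the domain of $\Delta$ with $\Delta v\in W^{1,2}(\X)$. We need three known facts. For the first two see \cite[Section 6]{AGS} and \cite{AGMR}. For the third see \cite{Sa} and \cite[Section 3.3]{Gi}.

\smallskip
\noindent{\bf (F1)} $\X$ is a length space. Bounded Lipschitz functions are dense in $W^{1,2}(\X)$. A function in $W^{1,2}(\X)$ with $|\nabla v|\leq M$ has an $M$-Lipschitz version.

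\smallskip
\noindent{\bf (F2)} $P_t$ is Markov and preserves mass. For bounded $f$,
\[
\Lip(P_tf)\leq C(t\wedge1)^{-1/2}\|f\|_\infty,\qquad \Lip(P_tf)\leq e^{-K_0t}\Lip(f).
\]
If $f\in W^{1,2}(\X)$ is bounded and Lipschitz, the local Lipschitz constant of $P_tf$ is at most $e^{-K_0t}(P_t|\nabla f|^2)^{1/2}$ at every point.

\smallskip
\noindent{\bf (F3)} $\cT$ is dense in $W^{1,2}(\X)$ and contains $P_t(L^2\cap L^\infty)$ for $t>0$. Each $u\in\cT$ has a symmetric Hessian $\nabla^2u\in L^2$. For $u,v\in\cT$, the function $\Gamma(u,v)$ lies in $W^{1,2}(\X)$ and
\begin{equation}\label{eq:leib}
\nabla\Gamma(u,v)=\nabla^2u\,\nabla v+\nabla^2v\,\nabla u .
\end{equation}
For bounded $\psi\geq0$ in $W^{1,2}(\X)$,
\begin{equation}\label{eq:boch}
\int_\X\psi\big(|\nabla^2u|^2+\Gamma(u,\Delta u)+K_0|\nabla u|^2\big)+\int_\X\la\nabla^2u\,\nabla u,\nabla\psi\ra\leq0 .
\end{equation}

\smallskip
From now on, except in Section \ref{sec:conv}, we assume Hypothesis \ref{hyp} and statement (i) of Theorem \ref{th:main}. Since $b$ is bounded, there are $C_0,\delta_0>0$ with $\Delta\rho\leq C_0$ weakly on $\Omega_{\delta_0}$. The next three lemmas are proved in the Appendix. The first is obvious in $\R^d$, but needs a proof when $\X$ is not locally compact.

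\begin{lemma}\label{lem:eik}
$|\nabla\rho|=1$ almost everywhere on $\Omega_{\delta_0}$.
\end{lemma}

\begin{lemma}\label{lem:lip}
For large $\lambda$, the resolvent $G^D_\lambda$ maps $L^\infty(\Omega)$ into $\Lip_0$.
\end{lemma}

Hence $\cA=G^D_\lambda\Lip_0$. It follows that $\cA$ is a core for the generator of $P^D$, that it is dense in $W^{1,2}_0(\Omega)$, and that it is spanned by its nonnegative elements.

\begin{lemma}\label{lem:loc}
Each $u\in\cA$ has a Hessian that is locally in $L^2$ and depends linearly on $u$. For $u,v\in\cA$, the functions $\Gamma(u,v)$ and $\la b,\nabla v\ra$ are locally in $W^{1,2}(\X)$ and satisfy \eqref{eq:leib} and \eqref{eq:b}. Inequality \eqref{eq:boch} holds for $u\in\cA$ when $\psi$ is interior. For every cut-off $\chi$ and every $\phi\in\cB$,
\begin{multline}\label{eq:comm}
\int\chi\la\nabla^2u\,\nabla v-\nabla^2v\,\nabla u,\nabla\phi\ra\\
=\int\Gamma(v,\phi)\big(\chi\Delta u+\Gamma(\chi,u)\big)-\Gamma(u,\phi)\big(\chi\Delta v+\Gamma(\chi,v)\big).
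\end{multline}
\end{lemma}

In particular, for $u\in\cA$ we have $|\nabla|\nabla u||\leq|\nabla^2u|$ and
\begin{equation}\label{eq:gradL}
\nabla\Delta u=\nabla Lu-\nabla^2u\,b-\mathsf B\nabla u,\qquad |\nabla\Delta u|\leq C(1+|\nabla^2u|).
\end{equation}

\section{The Bochner inequality up to the boundary}\label{sec:boch}

For $u\in\cA$ we define on $\Omega$
\[
g=|\nabla u|,\qquad z=\frac u\rho,\qquad \omega=\rho\nabla z=\nabla u-z\nabla\rho,\qquad w=\frac{u^2}\rho .
\]
We write $z_u,\omega_u$ when several functions are involved. All these quantities are bounded, and $|Lu|\leq C\rho$. The field $\omega$ measures how far $\nabla u$ is from being normal. Direct computation gives
\begin{equation}\label{eq:pic}
\nabla w=z^2\nabla\rho+2z\omega,\qquad g^2=\Gamma(w,\rho)+|\omega|^2 .
\end{equation}
For bounded interior $\psi\in W^{1,2}(\X)$, the Leibniz rule gives
\[
\cE(w,\psi)=2\cE(u,z\psi)-\cE(\rho,z^2\psi)-2\int\psi\frac{|\omega|^2}\rho .
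\]
Fix $c'>c$ and a corresponding $\delta\leq\delta_0$. If in addition $\psi\geq0$ and $\psi$ vanishes outside $\Omega_\delta$, then \eqref{eq:mc} yields
\begin{equation}\label{eq:sub}
-\cE(w,\psi)\geq\int\psi\Big(\frac{2|\omega|^2}\rho+2zLu-c'z^2\Big).
\end{equation}

\begin{lemma}\label{lem:first}
For $u\in\cA$ we have $\int|\omega|^2/\rho<\infty$ and $\sup_{s>0}s^{-1}\int_{\Omega_s}g^2<\infty$.
\end{lemma}

\begin{proof}
Let $s<\delta/2$ and $\psi=\min\{\rho/s,\,1,\,(2-2\rho/\delta)^+\}$. Apply \eqref{eq:sub} to $(\psi-\eps)^+$ and let $\eps\to0$. As $\nabla w$ is bounded, we obtain
\[
\frac1s\int_{\Omega_s}\Gamma(w,\rho)+2\int\psi\frac{|\omega|^2}\rho\leq C
\]
with $C$ independent of $s$. On $\Omega_s$ we have $\psi/\rho=1/s$. By \eqref{eq:pic},
\[
\frac1s\int_{\Omega_s}\big(g^2+|\omega|^2\big)+2\int_{\Omega_{\delta/2}\setminus\Omega_s}\frac{|\omega|^2}\rho\leq C .
\]
Both claims follow.
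\end{proof}

We now define a substitute for integration over the boundary. Let
\[
\eta_s(r)=\frac2s\Big(1-\frac rs\Big)^+,\qquad \chi_s(r)=\int_0^r\eta_s(r')\,dr',\qquad \s(F)=\lim_{s\to0}\int\eta_s(\rho)F ,
\]
whenever the limit exists. Note that $\eta_s$ is nonincreasing, $r\eta_s(r)\leq2$, and $\chi_s(r)=1$ for $r\geq s$. We do not assume that $\s(1)$ is finite.

\begin{proposition}[{\bf The Bochner inequality up to the boundary}]\label{prop:R}
Let $u,v\in\cA$ and $\phi\in\cB$.
\begin{enumerate}
\item[(a)] $|\nabla^2u|\in L^2(\Omega)$ and $\int_{\Omega_s}|\omega_u|^2\leq Cs^2$. In particular $\s(|\omega_u|)=0$.
\item[(b)] The limit $\s(\phi\Gamma(u,v))$ exists, and
\begin{equation}\label{eq:green}
\s\big(\phi\Gamma(u,\rho)\big)=-\cE(u,\phi)-\int\phi Lu .
\end{equation}
\item[(c)] Define
\begin{align*}
R(u,v;\phi)={}&c\,\s\big(\phi\Gamma(u,v)\big)-\int\la\nabla^2u\,\nabla v,\nabla\phi\ra\\
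&-\int\phi\big(\la\nabla^2u,\nabla^2v\ra+\Gamma(\Delta u,v)+K_0\Gamma(u,v)\big).
\end{align*}
Then $R(u,u;\phi)\geq0$ whenever $\phi\geq0$.
\end{enumerate}
\end{proposition}

The point of (c) is that $\phi$ need not vanish at the boundary.

\begin{proof}
{\it Step I: The flux of $g^2$.} Suppose that $\inf\phi>0$. Let $s<\delta$ and $\vartheta(r)=\min\{(r-1)^+,1\}$. Put
\[
\eta(r)=\eta_s(r)\vartheta(r/\eps),\qquad \chi(r)=\int_0^r\eta(r')\,dr' .
\]
Below $\eta,\eta',\chi$ are evaluated at $\rho$, and constants do not depend on $s$ or $\eps$. Since $\eta_s$ is nonincreasing,
\begin{equation}\label{eq:eta}
\eta'\leq\frac4{s\rho}1_{\Omega_{2\eps}},\qquad \rho\eta\leq2\cdot1_{\Omega_s}.
\end{equation}
We bound from below the flux $I=\int\phi\eta\,\Gamma(g^2,\rho)$. Write $\Xi=\nabla\phi-\phi b$. Inequality \eqref{eq:mc} with $\psi=\phi\eta g^2$, together with Lemma \ref{lem:eik}, gives
\[
I+\int\phi\eta'g^2+\int\eta g^2\la\nabla\rho,\Xi\ra\geq-c'\int\phi\eta g^2 .
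\]
Inequality \eqref{eq:sub} with $\psi=\phi\eta$ gives
\[
-\int\phi\eta'\,\Gamma(w,\rho)-\int\eta\la\nabla w,\Xi\ra\geq\int\phi\eta\Big(\frac{2|\omega|^2}\rho+2zLu-c'z^2\Big).
\]
We add the two. By \eqref{eq:pic}, the terms containing $\eta'$ cancel up to $|\omega|^2$:
\begin{equation}\label{eq:sum}
I+\int\phi\eta'|\omega|^2+\int\eta\la g^2\nabla\rho-\nabla w,\Xi\ra
\geq\int\phi\eta\Big(\frac{2|\omega|^2}\rho+2zLu-c'(z^2+g^2)\Big).
\end{equation}
On $\Omega_{\delta_0}$ we have $\big|g-|z|\big|\leq|\omega|$. Hence $|g^2-z^2|$ and $|g^2\nabla\rho-\nabla w|$ are at most $C|\omega|$ there. Since $\inf\phi>0$, Young's inequality gives
\[
C|\omega|(1+|\nabla\phi|)\leq\phi\frac{|\omega|^2}\rho+C'\rho\,(1+|\nabla\phi|^2).
\]
Using also $|zLu|\leq C\rho$ and \eqref{eq:eta}, we deduce from \eqref{eq:sum} that
\begin{equation}\label{eq:flux}
I\geq\int\phi\eta\frac{|\omega|^2}\rho-2c'\int\phi\eta g^2-C\,\mathrm{Err}(s,\eps),
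\end{equation}
where
\[
\mathrm{Err}(s,\eps)=\int_{\Omega_s}(1+|\nabla\phi|^2)+\frac1s\int_{\Omega_{2\eps}}\frac{|\omega|^2}\rho .
\]
By Lemma \ref{lem:first}, $\lim_{s\to0}\lim_{\eps\to0}\mathrm{Err}(s,\eps)=0$.

Now apply \eqref{eq:boch} with the interior function $\psi=\phi\chi$. The term in which the derivative falls on $\chi$ equals $I/2$. By \eqref{eq:flux},
\begin{multline}\label{eq:key}
\int\chi\Big[\phi\big(|\nabla^2u|^2+\Gamma(u,\Delta u)+K_0g^2\big)+\la\nabla^2u\,\nabla u,\nabla\phi\ra\Big]+\frac12\int\phi\eta\frac{|\omega|^2}\rho\\
\leq c'\int\phi\eta g^2+C\,\mathrm{Err}(s,\eps).
\end{multline}

{\it Step II: Proof of {\rm(a)}.} Take $\phi=1$. By \eqref{eq:gradL} the square bracket is at least $\frac12|\nabla^2u|^2-C$. By Lemma \ref{lem:first}, $\int\eta g^2\leq C$. Letting $\eps\to0$ gives
\[
\int\chi_s(\rho)|\nabla^2u|^2+\int\eta_s(\rho)\frac{|\omega|^2}\rho\leq C .
\]
As $s\to0$, the first term shows that $|\nabla^2u|\in L^2(\Omega)$. Since $\eta_s(\rho)/\rho\geq2/s^2$ on $\Omega_{s/2}$, the second gives the bound on $\omega$. By the Cauchy--Schwarz inequality, $\int\eta_s(\rho)|\omega|\leq C\,m(\Omega_s)^{1/2}\to0$.

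{\it Step III: Proof of {\rm(b)}.} Test the equation for $u$ with $\phi\chi_s(\rho)\in W^{1,2}_0(\Omega)$. This gives
\[
\int\eta_s(\rho)\,\phi\,\Gamma(u,\rho)=-\int\chi_s(\rho)\big(\la\nabla u,\nabla\phi-\phi b\ra+\phi Lu\big),
\]
and \eqref{eq:green} follows. By linearity we may assume $v\geq0$. Then $z_v\geq0$, so $\big|\nabla v-|\nabla v|\nabla\rho\big|\leq2|\omega_v|$ on $\Omega_{\delta_0}$. By (a) we have $|\nabla v|\in\cB$ and
\[
\s\big(\phi\Gamma(u,v)\big)=\s\big(\phi|\nabla v|\,\Gamma(u,\rho)\big),
\]
where the right side exists by \eqref{eq:green}.

{\it Step IV: Proof of {\rm(c)}.} The square bracket in \eqref{eq:key} is now known to be integrable. Let $\eps\to0$, then $s\to0$, and finally $c'\downarrow c$. This proves (c) when $\inf\phi>0$. For general $\phi\geq0$, apply it to $\phi+\alpha$ and let $\alpha\downarrow0$.
\end{proof}

The next lemma shows that $R$ behaves like a nonnegative symmetric tensor. It plays the part of the measure-valued Ricci tensor of \cite{Gi}.

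\begin{lemma}\label{lem:tensor}
$R(u,v;\phi)$ is symmetric in $u$ and $v$. If $u_1,\dots,u_n\in\cA$, $a_1,\dots,a_n\in\cB$ and $0\leq\phi\in\cB$, then
\[
\sum_{i,j}R(u_i,u_j;\phi a_ia_j)\geq0 .
\]
\end{lemma}

\begin{proof}
Let $\chi=\vartheta(\rho/\eps)$. The integrals $\int\Gamma(v,\chi\phi\Delta u)$ and $\int\Gamma(u,\chi\phi\Delta v)$ both equal $-\int\chi\phi\Delta u\Delta v$. Expand their difference and add \eqref{eq:comm}. With $\Xi=\nabla\phi-\phi b$, the result is
\begin{multline*}
\int\chi\Big[\la\nabla^2u\,\nabla v-\nabla^2v\,\nabla u,\nabla\phi\ra+\phi\big(\Gamma(\Delta u,v)-\Gamma(\Delta v,u)\big)\Big]\\
=\int\Gamma(\chi,u)\big(\la\nabla v,\Xi\ra+\phi Lv\big)-\Gamma(\chi,v)\big(\la\nabla u,\Xi\ra+\phi Lu\big).
\end{multline*}
As $\eps\to0$, the left side tends to $R(v,u;\phi)-R(u,v;\phi)$. On the right, $|\nabla\chi|\leq\eps^{-1}1_{\Omega_{2\eps}}$ and $|Lu|+|Lv|\leq C\rho$. So the terms with $Lu$ and $Lv$ contribute at most $Cm(\Omega_{2\eps})$. In the other two terms write $\nabla u=z_u\nabla\rho+\omega_u$, and likewise for $v$. The terms containing $z_uz_v$ cancel. By Proposition \ref{prop:R}(a), what remains is at most
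\[
\frac C\eps\int_{\Omega_{2\eps}}(|\omega_u|+|\omega_v|)\,|\Xi|\leq C\Big(\int_{\Omega_{2\eps}}|\Xi|^2\Big)^{1/2}\longrightarrow0 .
\]
This proves the symmetry.

The functional $R(u,u;\cdot)$ is positive on $\cB$, and $1\in\cB$. It is therefore continuous for the $L^\infty$ norm, and by polarization so is each $R(u_i,u_j;\cdot)$. Take a finite Lipschitz partition of unity $(\theta_l)$ on a cube containing the range of $a=(a_1,\dots,a_n)$, and choose a point $\xi^l$ in the support of each $\theta_l$. Proposition \ref{prop:R}(c), applied to $\sum_i\xi^l_iu_i$ for each $l$, gives
\[
\sum_{i,j}R\Big(u_i,u_j;\phi\sum_l\theta_l(a)\xi^l_i\xi^l_j\Big)\geq0 .
\]
As the supports shrink, $\sum_l\theta_l(a)\xi^l_i\xi^l_j\to a_ia_j$ uniformly, and the claim follows.
\end{proof}

\section{Proof of the main result}

\subsection{A semigroup on vector fields}

Let $\cV=\cB\otimes\cA$ be the algebraic tensor product. For $V=\sum a_i\otimes u_i$ and $W=\sum a'_j\otimes v_j$, define
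\[
\bar V=\sum a_i\nabla u_i,\qquad (DV)\xi=\sum\la\nabla a_i,\xi\ra\nabla u_i+a_i\nabla^2u_i\,\xi,
\]
and $R(V,W;\phi)=\sum R(u_i,v_j;\phi a_ia'_j)$. By \eqref{eq:leib}, we have $|\bar V|\in\cB$ and
\begin{equation}\label{eq:kato}
|\bar V|\,\nabla|\bar V|=(DV)^*\bar V,\qquad \big|\nabla|\bar V|\big|\leq|DV| .
\end{equation}
We introduce a bilinear form and a seminorm on $\cV$:
\begin{align*}
Q_\lambda(V,W)&=\int\Big[\la DV,DW\ra+\big\la(\lambda+K_0-\mathsf B)\bar V-(DV)b,\bar W\big\ra\Big]+R(V,W;1),\\
\|V\|_\cV^2&=\int\big(|\bar V|^2+|DV|^2\big)+R(V,V;1).
\end{align*}
The definition of $R$ and \eqref{eq:gradL} give, for $u\in\cA$ and $W\in\cV$,
\begin{equation}\label{eq:inter}
Q_\lambda(1\otimes u,W)=\int\la\nabla(\lambda u-Lu),\bar W\ra+c\,\s\big(\la\nabla u,\bar W\ra\big).
\end{equation}

By Lemma \ref{lem:tensor}, $\|\cdot\|_\cV$ is a Hilbert seminorm, and $Q_\lambda$ is continuous, and coercive for large $\lambda$. Let $\cH$ be the Hilbert space obtained from $\cV$ by dividing out the null vectors and completing. The map $V\mapsto\bar V$ extends continuously from $\cH$ to the space of $L^2$ vector fields on $\Omega$. Its range is dense, because $\cA$ is dense in $W^{1,2}_0(\Omega)$ and gradients generate all fields.

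For an $L^2$ field $F$, let $V_F\in\cH$ be the solution of
\[
Q_\lambda(V_F,W)=\int\la F,\bar W\ra\quad\text{for all }W\in\cH,
\]
and set $\vec G_\lambda F=\bar V_F$. We use the generation theorem of Arendt and ter Elst \cite[Theorem 2.1]{AE}. It states that a continuous coercive form on a Hilbert space, together with a bounded map with dense range into a second Hilbert space, defines in this way the resolvent of a holomorphic $C_0$-semigroup on the second space. The map need not be injective. We call this semigroup $\vec P_t$.

The following lemma adapts the domination argument of \cite{HSU}. For its use on $\mathrm{RCD}$ spaces without a boundary condition, see \cite{Br}.

\begin{lemma}\label{lem:dom}
Let $\kappa\leq K$ and let $\lambda$ be large. Suppose that $V\in\cH$ and $0\leq v\in W^{1,2}(\Omega)$ satisfy
\[
Q_\lambda(V,W)\leq\cE_{\lambda+\kappa}(v,|\bar W|)\quad\text{for all }W\in\cV.
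\]
Then $|\bar V|\leq v$.
\end{lemma}

\begin{proof}
Choose $V_n\in\cV$ converging to $V$ and fix $\eps>0$. Put
\[
N_n=|\bar V_n|,\qquad\psi_n=(N_n-v-\eps)^+,\qquad\phi_n=\frac{\psi_n}{\max(N_n,\eps)},\qquad W_n=\phi_nV_n .
\]
Then $\phi_n\in\cB$, $0\leq\phi_n\leq1$ and $|\bar W_n|=\phi_nN_n=\psi_n$. We have $N_n|\nabla\phi_n|\leq|\nabla\psi_n|+|\nabla N_n|$. By Lemma \ref{lem:tensor},
\[
R(W_n,W_n;1)=R(V_n,V_n;\phi_n^2)\leq R(V_n,V_n;1).
\]
Hence $(W_n)$ is bounded in $\cH$. From \eqref{eq:kato} we get
\begin{gather*}
\la DV_n,DW_n\ra=\phi_n|DV_n|^2+N_n\Gamma(N_n,\phi_n)\geq\Gamma(N_n,\psi_n),\\
\la(DV_n)b,\bar W_n\ra=\psi_n\la b,\nabla N_n\ra .
\end{gather*}
Moreover $R(V_n,W_n;1)=R(V_n,V_n;\phi_n)\geq0$. Thus $Q_\lambda(V_n,W_n)\geq\cE_{\lambda+\kappa}(N_n,\psi_n)$. Subtracting the assumed inequality, we find
\[
\tfrac12\|\psi_n\|_{L^2}^2\leq\cE_{\lambda+\kappa}(\psi_n,\psi_n)\leq\cE_{\lambda+\kappa}(N_n-v,\psi_n)\leq Q_\lambda(V_n-V,W_n)\longrightarrow0 .
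\]
So $|\bar V|\leq v+\eps$, and $\eps$ was arbitrary.
\end{proof}

\begin{theorem}\label{th:semi}
For every $L^2$ field $F$, every $f\in W^{1,2}_0(\Omega)$ and every $t>0$,
\begin{equation}\label{eq:two}
|\vec P_tF|\leq e^{-Kt}P^N_t|F|,\qquad |\nabla P^D_tf-\vec P_t\nabla f|\leq c\,e^{kt}(P^N_t-P^D_t)|f| .
\end{equation}
Moreover $P^D_t$ maps $\Lip_0$ into itself.
\end{theorem}

\begin{proof}
Lemma \ref{lem:dom} with $V=V_F$, $\kappa=K$ and $v=G^N_{\lambda+K}|F|$ gives
\begin{equation}\label{eq:res1}
|\vec G_\lambda F|\leq G^N_{\lambda+K}|F| .
\end{equation}
Next let $f\in\Lip_0$ and $\mu=\lambda-k$. Put $u=G^D_\lambda f$ and $U=G^D_\mu|f|$. Both belong to $\cA$, and $|u|\leq U$. On $\Omega_{\delta_0}$ we therefore have
\[
|\nabla u|\leq z_U+|\omega_u|\leq\Gamma(U,\rho)+|\omega_U|+|\omega_u| .
\]
By \eqref{eq:inter}, Proposition \ref{prop:R}(a) and \eqref{eq:green}, every $W\in\cV$ satisfies
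\begin{align*}
Q_\lambda(1\otimes u-V_{\nabla f},W)&=c\,\s\big(\la\nabla u,\bar W\ra\big)\leq c\,\s\big(|\bar W|\,\Gamma(U,\rho)\big)\\
&=c\int|f||\bar W|-c\,\cE_\mu(U,|\bar W|)=c\,\cE_\mu\big(G^N_\mu|f|-U,|\bar W|\big).
\end{align*}
Lemma \ref{lem:dom} with $\kappa=-k$ now yields
\begin{equation}\label{eq:res2}
|\nabla G^D_\lambda f-\vec G_\lambda\nabla f|\leq c\,(G^N_\mu-G^D_\mu)|f| .
\end{equation}

We iterate this estimate. Write $J=\lambda G^D_\lambda$, $\vec J=\lambda\vec G_\lambda$, $J_D=\lambda G^D_\mu$ and $J_N=\lambda G^N_\mu$. Then $|Jf|\leq J_D|f|$, $|\vec JF|\leq J_N|F|$, and $J_N-J_D$ is a positive operator. Hence
\begin{align*}
|\nabla J^nf-\vec J^{\,n}\nabla f|&\leq\sum_{i=1}^n\big|\vec J^{\,n-i}(\nabla J-\vec J\,\nabla)J^{i-1}f\big|\\
&\leq c\sum_{i=1}^nJ_N^{n-i}(J_N-J_D)J_D^{i-1}|f|=c\,(J_N^n-J_D^n)|f| .
\end{align*}
Take $\lambda=n/t$ and let $n\to\infty$. By Euler's formula, the powers $J^n$, $\vec J^{\,n}$, $J_D^n$ and $J_N^n$ converge strongly in $L^2$ to $P^D_t$, $\vec P_t$, $e^{kt}P^D_t$ and $e^{kt}P^N_t$. The gradients $\nabla J^nf$ are uniformly bounded, so they converge weakly to $\nabla P^D_tf$. This gives the second inequality in \eqref{eq:two} for $f\in\Lip_0$, and by density for all $f$. The first follows in the same way from \eqref{eq:res1}.

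Finally, by (F1) the functions $J^nf\in\Lip_0$ have a common Lipschitz constant $M$, so $|J^nf|\leq M\rho$. Both properties pass to the limit.
\end{proof}

\subsection{The derivative process}

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(ii)} in Theorem \ref{th:main}]
We begin with an observation on kernels. Let $S$ be a linear operator on $L^\infty(\Omega)$ with $|Sf|\leq P^N_t|f|$. The set function $A\times B\mapsto\int_AS1_B\,d\nu$ is additive on rectangles and dominated by the law of $(Y_0,Y_t)$. It therefore extends to a signed measure, with a density $\theta$ with respect to that law. Then $|\theta|\leq1$ and $Sf(x)=\E_x[\theta(Y_0,Y_t)f(Y_t)]$. For $S=P^D_t$ this density is $q_t$. If $|Sf|\leq(P^N_t-P^D_t)|f|$, then $|\theta|\leq1-q_t$.

Embed the spaces $T_x$ measurably and isometrically in $\ell^2$, and let $\Pi_x$ be the orthogonal projection onto $T_x$. Apply the observation to $f\mapsto e^{Kt}\la\vec P_t(f\,\Pi\xi'),\xi\ra$. Here $\xi,\xi'$ run through a countable dense $\mathbb Q$-linear subspace of $\ell^2$. By \eqref{eq:two}, the densities are bounded by $|\xi||\xi'|$, and they are $\mathbb Q$-bilinear outside one null set. We obtain operators $A_t(x,y):T_x\to T_y$ with $\|A_t\|\leq e^{-Kt}$ and
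\begin{equation}\label{eq:A}
\vec P_tF(x)=\E_x\big[A_t(Y_0,Y_t)^*F(Y_t)\big].
\end{equation}
Likewise, by \eqref{eq:two} the map $f\mapsto\nabla P^D_tf-\vec P_t\nabla f$ extends to $L^2(\Omega)$ with the same bound. Hence
\begin{equation}\label{eq:zeta}
\nabla P^D_tf(x)-\vec P_t\nabla f(x)=\E_x[f(Y_t)\zeta_t],
\end{equation}
where $\zeta_t$ is a function of $(Y_0,Y_t)$ with $|\zeta_t|\leq c\,e^{kt}(1-q_t(Y_0,Y_t))$.

For a partition $\pi=\{s=t_0<\dots<t_n=t\}$, define
\[
\Psi^\pi=A_{t_n-t_{n-1}}(Y_{t_{n-1}},Y_{t_n})\cdots A_{t_1-t_0}(Y_{t_0},Y_{t_1}).
\]
This is well defined because the law of each $Y_r$ is absolutely continuous with respect to $\nu$. Clearly $\|\Psi^\pi\|\leq e^{-K(t-s)}$. For bounded $\phi_i$ and $F$, the Markov property and \eqref{eq:A} give
\[
\E\Big[\prod_{i=1}^{n-1}\phi_i(Y_{t_i})\,(\Psi^\pi)^*F(Y_t)\,\Big|\,Y_s\Big]
=\vec P_{t_1-t_0}\big(\phi_1\vec P_{t_2-t_1}(\cdots\phi_{n-1}\vec P_{t_n-t_{n-1}}F)\big)(Y_s).
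\]
By the semigroup property, the right side does not change when we insert further points and attach the function $1$ to them. Therefore $\E[\Psi^{\pi'}\,|\,Y_r,\ r\in\pi]=\Psi^\pi$ whenever $\pi\subset\pi'$.

So for each $\xi\in\ell^2$, the family $\Psi^\pi\Pi_{Y_s}\xi$ is a bounded martingale indexed by the directed set of partitions, and it converges in $L^2$. The limits define $\Psi_{s,t}$, with the same norm bound. We let $\Psi_{t,t}$ be the identity. Partitions of $[r,t]$ that contain $s$ are cofinal, and products of uniformly bounded operators pass to strong limits. Hence $\Psi_{r,t}=\Psi_{s,t}\Psi_{r,s}$. Finally $\E[\Psi_{0,t}\,|\,Y_0,Y_t]=A_t(Y_0,Y_t)$, so \eqref{eq:A} and \eqref{eq:zeta} give \eqref{eq:main}.
\end{proof}

\subsection{Characterization of the mean curvature bound}\label{sec:conv}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
Taking norms in \eqref{eq:main} gives (iii). Since $|P^D_tf|\leq P^D_t|f|$, statement (iii) gives
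\[
|\nabla P^D_tf|+c|P^D_tf|\leq e^{kt}P^N_t\big(|\nabla f|+c|f|\big),
\]
and (iv) follows.

Assume now (iv) and the condition on continuous functions. Let
\[
\theta(r)=\int_0^re^{-cr'}dr',\qquad f=\theta(\rho\wedge1).
\]
Since $\theta'+c\theta=1$, we have $|\nabla f|+cf\leq1$. The function $v=e^{-Ct}P^D_tf$ therefore satisfies $0\leq v\leq\theta(1)$ and $|\nabla v|\leq1-cv$. So $\theta^{-1}(v)$ belongs to $W^{1,2}_0(\Omega)$ and has gradient bounded by $1$. By (F1) it has a $1$-Lipschitz version, which by assumption vanishes on $\X\setminus\Omega$. Thus $\theta^{-1}(v)\leq\rho\wedge1$, that is,
\[
P^D_tf\leq e^{Ct}f .
\]
It follows that $\lambda G^D_\lambda f\leq\frac\lambda{\lambda-C}f$ for large $\lambda$. For $0\leq\phi\in W^{1,2}_0(\Omega)$ we get
\[
\cE(f,\phi)=\lim_{\lambda\to\infty}\cE(\lambda G^D_\lambda f,\phi)=\lim_{\lambda\to\infty}\lambda\int(f-\lambda G^D_\lambda f)\phi\geq-C\int f\phi .
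\]
Let $\delta\leq1$, let $\psi\geq0$ be interior and vanish outside $\Omega_\delta$, and take $\phi=\psi e^{c\rho}$. Then
\[
\cE(f,\phi)=\cE(\rho,\psi)+c\int\psi|\nabla\rho|^2 .
\]
Since $|\nabla\rho|\leq1$ and $f\leq\delta$ on $\Omega_\delta$, we obtain \eqref{eq:mc} with $c'=c+Ce^c\delta$. This proves (i).
\end{proof}

\subsection{The Bismut-type bound and the Hessian estimate}

\begin{proof}[Proof of Corollary \ref{cor:BEL}]
First let $f\in\Lip_0$ and $u_s=P^D_sf$. For $s>0$ and $\psi\in\cB$,
\[
\frac d{ds}\int u_s^2\psi=-2\cE(u_s,u_s\psi)=-\cE(u_s^2,\psi)-2\int\psi|\nabla u_s|^2 .
\]
The source $|\nabla u_s|^2$ is bounded on $[0,t]$ by \eqref{eq:GE}. Duhamel's formula for $P^N$ gives
\[
2\int_0^tP^N_{t-s}|\nabla u_s|^2\,ds=P^N_tf^2-u_t^2 .
\]
On the other hand, \eqref{eq:GE} on the interval $[s,t]$ gives
\[
|\nabla u_t|\leq e^{kt}\big(P^N_{t-s}|\nabla u_s|+c\,P^N_t|f|\big).
\]
Average over $s\in[0,t]$ and apply the Cauchy--Schwarz inequality to obtain the stated bound.

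A bounded measurable $f$ is the $L^2$ limit of a uniformly bounded sequence $f_n\in\Lip_0$. By Theorem \ref{th:semi} and the bound just proved, the functions $P^D_tf_n$ lie in $\Lip_0$ and have a common Lipschitz constant. All assertions pass to the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:H2}]
Let $u\in\cA$, and write $h$, $a$, $\gamma$ for the $L^2$ norms of $\nabla^2u$, $\Delta u$, $\nabla u$. Since $\Delta u\in W^{1,2}_0(\Omega)$, the inequality $R(u,u;1)\geq0$ implies
\[
h^2\leq a^2+k\gamma^2+c\,\s(g^2).
\]
Test the equation for $u$ with $\psi u(u^2+\eps)^{-1/2}$ and let $\eps\to0$. This gives Kato's inequality $\int\Gamma(|u|,\psi)\leq\int\psi|\Delta u|$ for $0\leq\psi\in\cB$. We take $\psi=g\chi_s(\rho)$. As $|\Gamma(|u|,\rho)-g|\leq2|\omega|$ on $\Omega_{\delta_0}$, we find
\[
\s(g^2)=\s\big(g\,\Gamma(|u|,\rho)\big)\leq\int g\,(|\Delta u|+|\nabla g|)\leq\gamma(a+h).
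\]
Hence $(h+a)(h-a-c\gamma)\leq k\gamma^2$, which forces $h\leq a+(c+\sqrt k)\gamma$. Since $\cA$ is a core, the Hessian extends by continuity to the domain of the Dirichlet Laplacian, with the same estimate. In $\R^d$ the extension is the distributional Hessian.
\end{proof}

\section{Appendix}

\subsection{The gradient of the distance: The proof of Lemma \ref{lem:eik}}

Let $\theta$ be smooth, with $\theta(0)=0$, $0\leq\theta'\leq1$ and $\theta'$ compactly supported in $(0,\delta_0)$. Put $h=\theta(\rho)$. For $0\leq\phi\in W^{1,2}(\X)$,
\[
-\int_\X\Gamma(h,\phi)=-\int\Gamma\big(\rho,\theta'(\rho)\phi\big)+\int\phi\,\theta''(\rho)|\nabla\rho|^2\leq C\int_\Omega\phi .
\]
Hence $P_th-h\leq C\int_0^tP_s1_\Omega\,ds$. By continuity, $P_th\leq h+Ct$ everywhere. By conservation of mass, $\|P_th-h\|_{L^1(\X)}\leq2Ct\,m(\Omega)$.

Put $r=t^{3/4}$. Along some sequence $t\to0$, for almost every $x$,
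\[
P_th(x)-h(x)=o(r),\qquad P_t|\nabla h|^2(x)\to|\nabla h|^2(x).
\]
Take such an $x$ with $\theta'=1$ near $\rho(x)$. Choose a curve of length at most $\rho(x)+t$ from $x$ to $\X\setminus\Omega$, and let $y$ be its point at arclength $r$. For small $t$ we have $h(x)-h(y)\geq r-t$, so
\[
P_th(x)-P_th(y)\geq r-o(r).
\]
By (F2), applied to $h$ and to $|\nabla h|^2$, the left side is at most
\[
r\,e^{-K_0t}\big(P_t|\nabla h|^2(x)+Crt^{-1/2}\big)^{1/2}.
\]
Dividing by $r$ and letting $t\to0$ gives $|\nabla\rho|(x)=|\nabla h|(x)\geq1$. Countably many choices of $\theta$ cover $\Omega_{\delta_0}$, and $|\nabla\rho|\leq1$ always holds.\hfill$\Box$

\subsection{Lipschitz regularity: The proof of Lemma \ref{lem:lip}}

Let $G^0_\lambda$ be the killed resolvent for $b=0$, and put $\ell=\lambda^{-1/2}$. Let $|f|\leq1$ and $u=G^0_\lambda f$. We first show that, for large $\lambda$,
\begin{equation}\label{eq:G0}
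u\in\Lip_0,\qquad\Lip(u)\leq C\ell ,
\end{equation}
with $C$ independent of $\lambda$ and $f$.

{\it Step I: A barrier.} Assume $\ell\leq\min\{\delta_0,1/(2C_0)\}$ and let $h=\ell^2-((\ell-\rho)^+)^2$. By Lemma \ref{lem:eik}, for interior $\psi\geq0$,
\[
\int\Gamma(h,\psi)=\int\Gamma\big(\rho,2(\ell-\rho)^+\psi\big)+2\int_{\Omega_\ell}\psi\geq(2-2C_0\ell)\int_{\Omega_\ell}\psi\geq\int_{\Omega_\ell}\psi .
\]
On $\Omega\setminus\Omega_\ell$ we have $\lambda h=1$. So $(\lambda-\Delta)h\geq1$ weakly on $\Omega$. Testing with $(\pm u-h)^+$ gives $|u|\leq h$. Note that $h\in\Lip_0$ and $\Lip(h)\leq2\ell$.

{\it Step II: An obstacle problem on $\X$.} Extend $f$ by zero and let $u_0=(\lambda-\Delta)^{-1}f$ on $\X$. By (F2), $\Lip(u_0)\leq C\ell$. The set $\{v\in W^{1,2}(\X):|v|\leq h\}$ contains $u$ and lies in $W^{1,2}_0(\Omega)$. Thus $u$ minimizes $\int_\X(|\nabla v|^2+\lambda v^2-2fv)$ over this set. Equivalently, $u-u_0$ is the unique minimizer of
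\[
\mathcal J(v)=\int_\X\big(|\nabla v|^2+\lambda v^2\big)\quad\text{subject to}\quad h_-\leq v\leq h_+,
\]
where $h_\pm=\pm h-u_0$. Both obstacles are bounded and $M$-Lipschitz, with $M=C\ell$.

We use the usual penalization. Let $Tv=\min\{\max(v,h_-),h_+\}$, and let $v_n$ minimize $\mathcal J(v)+n\|v-Tv\|^2_{L^2}$. This minimum is at most $\mathcal J(u-u_0)$. By lower semicontinuity and uniqueness, $v_n\to u-u_0$ weakly. The Euler--Lagrange equation reads
\[
v_n=n(\lambda+n-\Delta)^{-1}Tv_n .
\]
The map on the right is a strict contraction of $L^2(\X)$. If $\lambda\geq-K_0$, then by (F2) it preserves the closed convex set of $M$-Lipschitz functions in $L^2(\X)$. So each $v_n$ is $M$-Lipschitz, and so is $u-u_0$. Together with $|u|\leq h$ this proves \eqref{eq:G0}.

{\it Step III: The drift.} Let $f\in L^\infty(\Omega)$. By \eqref{eq:G0}, for large $\lambda$ the map $\tilde f\mapsto f+\la b,\nabla G^0_\lambda\tilde f\ra$ is a strict contraction of $L^\infty(\Omega)$. Its fixed point satisfies $G^D_\lambda f=G^0_\lambda\tilde f\in\Lip_0$.\hfill$\Box$

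\subsection{Differentiation in the interior: The proof of Lemma \ref{lem:loc}}

We avoid cut-offs with bounded Laplacian, since we do not know that they exist when $\X$ has infinite dimension. Instead we use Davies' estimate
\[
\|1_AP_t1_B\|_{L^2\to L^2}\leq e^{-\mathsf d(A,B)^2/4t}.
\]
It follows by differentiating $\int_\X e^{2\varphi}(P_t\psi)^2$ in $t$, for bounded Lipschitz $\varphi$.

Let $u\in\cA$ and $u_t=P_tu\in\cT$. As $t\to0$, we have $u_t\to u$ in $W^{1,2}(\X)$, with uniformly bounded gradients. We claim that $\Delta u_t\to\Delta u$ locally in $L^2$.

Let $\kappa=\vartheta(\rho/\eps)$, with $\vartheta$ as in Section \ref{sec:boch}. Let $\psi$ be supported in $\{\rho\geq3\eps\}$ with $\|\psi\|_{L^2}\leq1$, and put $p=P_t\psi$. Then
\[
\int\psi\Delta u_t=-\int_\X\Gamma(u,p)=\int\psi\,P_t(\kappa\Delta u)-\int_\X\Gamma\big(u,(1-\kappa)p\big).
\]
Since $\|\Delta p\|_{L^2}\leq1/t$, Davies' estimate gives
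\[
\int_\X|\nabla((1-\kappa)p)|^2=\int_\X\big(|\nabla\kappa|^2p^2-(1-\kappa)^2p\Delta p\big)\leq(\eps^{-2}+t^{-1})\,e^{-\eps^2/4t}.
\]
This tends to $0$ uniformly in $\psi$, which proves the claim.

For $v\in\cT$, an integration by parts turns \eqref{eq:boch} into
\begin{equation}\label{eq:boch2}
\int_\X\psi\big(|\nabla^2v|^2+K_0|\nabla v|^2\big)\leq\int_\X\psi(\Delta v)^2+\int_\X\la\Delta v\,\nabla v-\nabla^2v\,\nabla v,\nabla\psi\ra .
\end{equation}
Taking $\psi=\chi^2$ for a cut-off $\chi$, we get
\[
\|\chi\nabla^2v\|_{L^2}\leq C_\chi\big(\|\chi\Delta v\|_{L^2}+\|\nabla v\|_{L^2(\X)}\big).
\]
Applied to $v=u_t-u_{t'}$, this shows that $\nabla^2u_t$ converges locally in $L^2$. We call the limit $\nabla^2u$. The relations \eqref{eq:leib} and \eqref{eq:b} pass to the limit, and so does \eqref{eq:boch2} for interior $\psi$. Since $\Delta u=Lu-\la b,\nabla u\ra$ is bounded and locally in $W^{1,2}(\X)$, we may undo the integration by parts and recover \eqref{eq:boch}.

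Finally, for $u,v,\phi\in\cT$, the rule \eqref{eq:leib} gives
\[
\la\nabla^2u\,\nabla v-\nabla^2v\,\nabla u,\nabla\phi\ra=\Gamma\big(v,\Gamma(u,\phi)\big)-\Gamma\big(u,\Gamma(v,\phi)\big).
\]
Multiplying by $\chi$ and integrating by parts yields \eqref{eq:comm}. It extends to $\phi\in W^{1,2}(\X)$ by density, to $u,v\in\cA$ by the approximation above, and to $\phi\in\cB$ by locality.\hfill$\Box$

\end{document}
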